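\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Dg}{\mathfrak D}
\newcommand{\Kg}{\mathcal K}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the stability of monotone channel flows at high Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the no-slip Orr-Sommerfeld operator of a strictly monotone flow $U$ in a channel. Almog and Helffer bounded its inverse at high Reynolds number, assuming that $-d^2/dx^2+U''/(U-\nu)$ is positive for every inflection value $\nu$. We give a short, self-contained proof of their theorem. It rests on one multiplier, works for all wave numbers and spectral parameters at once, and never inverts the Rayleigh operator. The zero-free region needed for integrals of Airy's function is obtained from two energy identities.
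\end{abstract}

\section{Introduction}

Let a viscous incompressible fluid fill the channel $\R\times(-1,1)$ and adhere to its walls. At Reynolds number $R$ its motion is governed by
\[
\partial_t{\bf v}-R^{-1}\Delta{\bf v}+{\bf v}\cdot\nabla{\bf v}=-\nabla p\,,\qquad \operatorname{div}{\bf v}=0\,.
\]
We linearize at the laminar flow $(U(x_2),0)$ and look for perturbations with stream function $\phi(x_2)e^{i\alpha x_1-\Lambda t}$. With $x=x_2$, $\beta=\alpha R$ and $\lambda=\Lambda/\alpha-\alpha^2/\beta$, this leads (see \cite[\S3]{AH1}) to the Orr-Sommerfeld operator
\begin{equation}\label{eq:OS}
\B^\D_{\lambda,\alpha,\beta}=\Big(-\frac{d^2}{dx^2}+i\beta U-\beta\lambda\Big)\Big(\frac{d^2}{dx^2}-\alpha^2\Big)-i\beta U''\,,
\end{equation}
acting in $L^2(-1,1)$ on the domain $H^4(-1,1)\cap H^2_0(-1,1)$. The real profile $U$ is assumed to satisfy
\begin{equation}\label{eq:mono}
U\in C^3([-1,1])\,,\qquad |U'|\geq m>0\,.
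\end{equation}
Denote by $\Dg=\{U(x)\,|\,U''(x)=0\}$ the set of inflection values. For $\nu\in\Dg$ the function $U''/(U-\nu)$ is bounded, and we write $\Kg_\nu^\D$ for the Dirichlet realization in $(-1,1)$ of
\[
-\frac{d^2}{dx^2}+\frac{U''}{U-\nu}\,.
\]
Our purpose is to prove the following theorem.

\begin{theorem}\label{thm}
Assume \eqref{eq:mono} and
\begin{equation}\label{eq:pos}
\min\sigma(\Kg_\nu^\D)>0\quad\text{for every }\nu\in\Dg\,.
\end{equation}
There exist $C>0$, $\Upsilon>0$ and $\beta_0>1$ such that, whenever $\beta>\beta_0$, $\alpha\geq0$ and $\Re\lambda\leq\Upsilon\beta^{-1/3}$, the operator $\B^\D_{\lambda,\alpha,\beta}$ is invertible and
\begin{equation}\label{eq:main}
(1+\alpha)\big\|(\B^\D_{\lambda,\alpha,\beta})^{-1}\big\|+\Big\|\frac{d}{dx}(\B^\D_{\lambda,\alpha,\beta})^{-1}\Big\|\leq C\beta^{-5/6}\,.
\end{equation}
\end{theorem}

This contains the main result of Almog and Helffer \cite[Theorem 1.1]{AH3}, which is stated for $U\in C^4$, in the smaller region $\Re\lambda<\Upsilon\beta^{-1/3}-\alpha^2\beta^{-1}/2$, and without the factor $1+\alpha$. Their proof inverts the Rayleigh operator, excludes its eigenvalues by continuation in $\alpha$, and treats five regions of the parameter space separately. It concludes by the Phragm\'en-Lindel\"of theorem, and draws on many estimates from \cite{AH1,AH2}. For $\alpha\geq1$, related bounds were obtained earlier by Chen, Wei and Zhang \cite{CWZ}, assuming that the Rayleigh operator has no eigenvalues. Refinements for convex or concave profiles appear in \cite{LSZ}, and eigenvalues generated at the wall are studied in \cite{AH4}.

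We use none of these results. In the inviscid problem, dividing the equation by $U+i\lambda$ and testing against $\bar\phi$ produces the form
\[
\|\phi'\|_2^2+\alpha^2\|\phi\|_2^2+\int_{-1}^1\frac{U''|\phi|^2}{U+i\lambda}\,dx\,.
\]
We show that \eqref{eq:pos} makes the modulus of this form coercive in the whole half-plane $\Re\lambda\leq0$. We then carry out the same test in the viscous problem, with a smooth substitute for $(U+i\lambda)^{-1}$. The errors, including those from the walls, have relative size $O(\beta^{-1/6}\log\beta)$.

Several ingredients are borrowed. The splitting of the vorticity into a Dirichlet part and two boundary layers, fixed by orthogonality conditions, comes from \cite{CLWZ,AH1}, and energy estimates with a smoothed sign as multiplier are used in \cite{CLWZ}. The winding argument of Section~\ref{sec:2} is the Nyquist-Penrose method \cite{Pe}, applied to shear flows in \cite{RS,BM}; here we apply it to the form at a fixed $\phi$, instead of a dispersion relation. For the inviscid role of \eqref{eq:pos} see \cite{Lin,HMH}. Our substitute for $(U+i\lambda)^{-1}$ is Scorer's function, familiar from critical layer theory \cite{DR}. The decay of the boundary layers is proved by the energy argument for Saint-Venant's principle \cite{To}. Finally, the non-vanishing of the Airy integrals in \S\ref{sec:3.2} goes back to Wasow \cite{Wa} and Romanov \cite{Ro}; see also \cite{CLWZ,AH1}. We do not know of an earlier occurrence of the proof given here.

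The paper is organized in the following way. Section~\ref{sec:2} deals with the inviscid form. In Section~\ref{sec:3} we study the Schr\"odinger operator appearing in \eqref{eq:OS} and its boundary layers. Section~\ref{sec:4} estimates the errors in the viscous test, and Section~\ref{sec:5} proves Theorem~\ref{thm}.

\paragraph{Notation.} The positive constants $C$ and $\kappa$ depend only on $U$ and may change from line to line. We set
\[
\lambda=\mu+i\nu\,,\qquad c=-i\lambda=\nu-i\mu\,,\qquad h=\beta^{-1/3}\,,\qquad \|\phi\|_{(\alpha)}^2=\|\phi'\|_2^2+\alpha^2\|\phi\|_2^2\,,
\]
and always assume $h\leq1/2$. For $\nu\in\R$, let $x_\nu$ be the point of $[-1,1]$ at which $|U-\nu|$ is minimal, so that
\begin{equation}\label{eq:xnu}
|U(x)-\nu|\geq m|x-x_\nu|\,.
\end{equation}

\section{Estimates for the Rayleigh form}\label{sec:2}

For $\phi\in H^1_0(-1,1)$ define $\Psi_\phi:\R\to\R$ by
\[
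\Psi_\phi(U(x))=\frac{U''(x)|\phi(x)|^2}{|U'(x)|}\,,
\]
and $\Psi_\phi=0$ outside the range of $U$. Since $\phi(\pm1)=0$, we have $\Psi_\phi\in H^1(\R)$, with $\|\Psi_\phi\|_{H^1}\leq C\|\phi'\|_2^2$. Its Fourier transform
\[
\widehat\Psi_\phi(t)=\int_{-1}^1e^{-iUt}\,U''|\phi|^2\,dx
\]
is integrable, by the elementary inequality
\begin{equation}\label{eq:L1}
\|\widehat\Psi\|_1\leq C\|\Psi\|_2^{1/2}\|\Psi'\|_2^{1/2}\,,\qquad \Psi\in H^1(\R)\,.
\end{equation}
Hence
\begin{equation}\label{eq:G}
G_\phi(c)=i\int_0^\infty e^{ict}\,\widehat\Psi_\phi(t)\,dt
\end{equation}
is continuous for $\Im c\geq0$ and holomorphic for $\Im c>0$. Fubini's theorem gives
\begin{equation}\label{eq:G2}
G_\phi(c)=\int_\R\frac{\Psi_\phi(s)}{s-c}\,ds=\int_{-1}^1\frac{U''|\phi|^2}{U-c}\,dx\qquad(\Im c>0)\,,
\end{equation}
so $G_\phi(c)\to0$ as $|c|\to\infty$. For real $\nu$, Fourier inversion gives $\Im G_\phi(\nu)=\pi\Psi_\phi(\nu)$.

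\begin{proposition}\label{prop:ray}
Under \eqref{eq:mono} and \eqref{eq:pos} there exists $\kappa>0$ such that
\[
\big|\,\|\phi\|_{(\alpha)}^2+G_\phi(c)\big|\geq\kappa\,\|\phi\|_{(\alpha)}^2
\]
for all $\phi\in H^1_0(-1,1)$, $\alpha\geq0$ and $\Im c\geq0$.
\end{proposition}

\begin{proof}
In the first two steps we fix $\phi\neq0$ and put $Q(c)=\|\phi'\|_2^2+G_\phi(c)$.

\emph{Step 1: If $\nu\in\R$ and $Q(\nu)$ is real, then $Q(\nu)>0$.}

Here $\Psi_\phi(\nu)=0$. As $\Psi_\phi$ is H\"older continuous, dominated convergence in \eqref{eq:G2} yields
\[
Q(\nu)=\int_{-1}^1\Big(|\phi'|^2+\frac{U''|\phi|^2}{U-\nu}\Big)dx\,.
\]
If $\nu\in\Dg$, this is positive by \eqref{eq:pos}. If $\nu\notin\Dg$, then either $U-\nu$ has no zero, or $\Psi_\phi(\nu)=0$ forces $\phi(x_\nu)=0$. In the latter case $|\phi(x)|^2=o(|x-x_\nu|)$, and $\phi/(U-\nu)\in L^2$ by Hardy's inequality. In both cases we may integrate by parts, without boundary terms, on each component of $\{x\in[-1,1]\,|\,U(x)\neq\nu\}$. We get
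\[
Q(\nu)=\int_{-1}^1\Big|\phi'-\frac{U'\phi}{U-\nu}\Big|^2dx\,.
\]
If this vanished, $\phi$ would be a multiple of $U-\nu$ on each component. Each component contains one of the points $\pm1$, where $\phi=0$. Thus $\phi$ would vanish identically.

\emph{Step 2: $Q(c)\notin(-\infty,0]$ for $\Im c\geq0$.}

Let $s\geq0$. By Step 1, and since $Q(\infty)=\|\phi'\|_2^2>0$, the image of $\R\cup\{\infty\}$ under $Q+s$ is a closed curve avoiding $(-\infty,0]$. Its winding number about the origin is therefore zero. By the argument principle, $Q+s$ has no zero in the half-plane.

\emph{Step 3: Uniformity.}

If the proposition fails, then by homogeneity there are $\phi_n$ and $c_n$ with $\|\phi_n'\|_2\leq1$, $\Im c_n\geq0$ and $G_{\phi_n}(c_n)\to-1$. Along a subsequence, $\phi_n\to\phi$ uniformly and weakly in $H^1_0$. Then $\Psi_{\phi_n}-\Psi_\phi$ is bounded in $H^1$ and tends to zero in $L^2$. By \eqref{eq:L1} and \eqref{eq:G}, $G_{\phi_n}\to G_\phi$ uniformly in the closed half-plane. Hence $G_\phi(c_n)\to-1$, the sequence $c_n$ is bounded, and $G_\phi(c)=-1$ at any of its limit points. It follows that $\phi\neq0$ and $Q(c)=\|\phi'\|_2^2-1\leq0$, contrary to Step 2.
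\end{proof}

\section{Schr\"odinger estimates on an interval and on the half-line}\label{sec:3}

In this section only \eqref{eq:mono} is assumed. Set
\[
L=-h^3\frac{d^2}{dx^2}+i(U-c)\,,\qquad \rho=h+|U-c|\,.
\]
By \eqref{eq:xnu},
\begin{equation}\label{eq:rho}
\int_{-1}^1\rho^{-1}dx\leq C|\log h|\,,\qquad\int_{-1}^1\rho^{-2}dx\leq Ch^{-1}\,.
\end{equation}

\subsection{An energy inequality}

\begin{lemma}\label{lem:energy}
There exists $\Upsilon_0\in(0,1]$ such that, if $\mu\leq\Upsilon_0h$, $x_0\in[-1,1)$, $v\in H^2(x_0,1)$ and $v(1)=0$, then
\begin{equation}\label{eq:energy}
\int_{x_0}^1\big(h^3|v'|^2+\rho|v|^2\big)dx\leq C\Big(\int_{x_0}^1|Lv|\,|v|\,dx+h^3|v(x_0)v'(x_0)|\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ denote the bracket on the right, and take all norms and integrals on $(x_0,1)$. The real part of $\int \bar v\,Lv$ gives $h^3\|v'\|_2^2-\mu\|v\|_2^2\leq N$, whence
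\begin{equation}\label{eq:re}
h^3\|v'\|_2^2+|\mu|\,\|v\|_2^2\leq N+2\Upsilon_0h\|v\|_2^2\,.
\end{equation}
Let $s=\max(-1,\min(1,(U-\nu)/h))$. Since $|s'|\leq C/h$, the imaginary part of $\int s\bar v\,Lv$ gives
\[
\int s\,(U-\nu)|v|^2\leq N+Ch^2\|v\|_2\|v'\|_2\,.
\]
We have $h+|U-\nu|\leq2s(U-\nu)+2h\,{\bf 1}_{\{|U-\nu|<h\}}$. The set $\{|U-\nu|<h\}$ has length at most $2h/m$, and $\|v\|_\infty^2\leq2\|v\|_2\|v'\|_2$. Therefore
\[
\int(h+|U-\nu|)|v|^2\leq2N+Ch^2\|v\|_2\|v'\|_2\leq2N+\frac h2\|v\|_2^2+Ch^3\|v'\|_2^2\,.
\]
Together with \eqref{eq:re}, this bounds the left side of \eqref{eq:energy} by $CN+C\Upsilon_0h\|v\|_2^2$. The last term is absorbed when $\Upsilon_0$ is small.
\end{proof}

Taking $x_0=-1$, we see that the Dirichlet problem $Lv=F$, $v(\pm1)=0$, has at most one solution. It therefore has exactly one for each $F\in L^2$, and
\[
h^{3/2}\|v'\|_2+\|\rho^{1/2}v\|_2\leq C\|\rho^{-1/2}F\|_2\,.
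\]
By $\rho\geq h$, the Cauchy-Schwarz inequality and \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:dir}
h^2\|v'\|_2+h\|v\|_2+h^{1/2}\|v\|_1\leq C\,h^{1/2}|\log h|^{1/2}\,\|\rho^{-1/2}F\|_2\,.
\end{equation}

\subsection{The problem on the half-line}\label{sec:3.2}

We use only textbook facts on Airy's function \cite[Chapter 9]{NIST}. It is entire, it solves $\Ai''(z)=z\Ai(z)$, and its zeros are real and negative. Together with its derivatives, it decays faster than any exponential in the sector $|\arg z|\leq\pi/4$. Let
\[
\Sigma=\{z\in\C\,|\,\sqrt3\,|\Im z|<-\Re z\}\,.
\]
The case $\theta=0$ of the next lemma is Wasow's theorem \cite{Wa}.

\begin{lemma}\label{lem:airy}
If $\Re\theta\geq0$ and $\int_0^\infty e^{-\theta s}\Ai(z+s)\,ds=0$, then $z\in\Sigma$.
\end{lemma}

\begin{proof}
For $y\geq0$ set
\[
u(y)=\int_0^\infty e^{-\theta s}\Ai(z+y+s)\,ds\,,\qquad p(y)=-\int_0^\infty s\,e^{-\theta s}\Ai(z+y+s)\,ds\,.
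\]
These functions and their derivatives decay rapidly, and $u\not\equiv0$ because $u'-\theta u=-\Ai(z+\cdot)$. Airy's equation and an integration by parts in $s$ give
\begin{equation}\label{eq:up}
u''=(z+y)u-p\,,\qquad u=p'-\theta p\,,\qquad u(0)=0\,.
\end{equation}
Below, norms and integrals are taken on $\R_+$. By the second equation,
\[
\Gamma:=-\Re\int y\,p\,\bar u=\frac12\|p\|_2^2+\Re\theta\int y|p|^2\geq\frac12\|p\|_2^2\,.
\]
Put $\xi=-\Re z$. Multiplying the first equation by $y\bar u$ and taking the real part, we find
\[
\Gamma=\int y(\xi-y)|u|^2-\int y|u'|^2<\int y(\xi-y)|u|^2\,.
\]
In particular $\xi>0$. Moreover,
\begin{align*}
\big\|p+\tfrac12yu\big\|_2^2&=\|p\|_2^2-\Gamma+\tfrac14\|yu\|_2^2\leq\Gamma+\tfrac14\|yu\|_2^2\\
&<\int\big(\xi y-\tfrac34y^2\big)|u|^2\leq\frac{\xi^2}{3}\,\|u\|_2^2\,.
\end{align*}
Finally, multiply the first equation in \eqref{eq:up} by $\bar u$ and take the imaginary part:
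\[
\Im z\,\|u\|_2^2=\Im\int p\,\bar u=\Im\int\big(p+\tfrac12yu\big)\bar u\,.
\]
The Cauchy-Schwarz inequality now gives $|\Im z|<\xi/\sqrt3$.
\end{proof}

\begin{corollary}\label{cor:half}
Let $k\in\R$ and $\Im\gamma\geq0$. Suppose that $Y\not\equiv0$ solves $Y''=i(ky-\gamma)Y$ on $[0,\infty)$ and tends to zero at infinity. Then $Y(0)\neq0$, and $\int_0^\infty e^{-ay}Y\,dy\neq0$ for every $a\geq0$.
\end{corollary}

\begin{proof}
If $k=0$, then $Y=Y(0)e^{-qy}$ with $\Re q>0$, and the claim is clear. Complex conjugation replaces $(k,\gamma)$ by $(-k,-\bar\gamma)$, so after a dilation the remaining case is $k=1$.

Let $z=-e^{i\pi/6}\gamma$. The function $\Ai(z+e^{i\pi/6}y)$ solves the same equation as $Y$. Their Wronskian is constant and tends to zero, since $Y'$ grows at most polynomially. Hence we may assume $Y(y)=\Ai(z+e^{i\pi/6}y)$. From $\Im\gamma\geq0$ we get $z\notin\Sigma$, and in particular $Y(0)\neq0$. Rotating the path of integration, we have
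\[
\int_0^\infty e^{-ay}Y\,dy=e^{-i\pi/6}\int_0^\infty e^{-\theta s}\Ai(z+s)\,ds\,,\qquad\theta=ae^{-i\pi/6}\,.
\]
This is nonzero by Lemma~\ref{lem:airy}.
\end{proof}

\subsection{Boundary layers}

Set
\[
\ell_\pm=\Big(\frac{h^3}{\rho(\pm1)}\Big)^{1/2}\leq h\,,\qquad d_\pm=\frac{1}{\ell_\pm^{-1}+\alpha}\,.
\]
Let $W_\pm$ be solutions of $LW_\pm=0$ such that
\[
W_\pm(\mp1)=0\,,\qquad|W_\pm(\pm1)|^2+\ell_\pm^2|W_\pm'(\pm1)|^2=1\,.
\]
For $\mu\leq\Upsilon_0h$ they are linearly independent, by uniqueness for the Dirichlet problem.

\begin{lemma}\label{lem:layer}
There exist $\Upsilon\in(0,\Upsilon_0]$ and $h_0>0$ such that, for $h\leq h_0$, $\mu\leq\Upsilon h$ and $\alpha\geq0$,
\begin{align}
|W_\pm(x)|&\leq C\Big(1+\frac{1\mp x}{\ell_\pm}\Big)^{-3},\label{eq:decay}\\
\Big|\int_{-1}^1e^{-\alpha(1\mp x)}\,W_\pm\,dx\Big|&\geq\kappa\,d_\pm\,.\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
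Reflection of $x$ preserves \eqref{eq:mono}, so it suffices to treat $W_-$. Write $\ell=\ell_-$ and, for $0\leq y\leq2/\ell$,
\[
Y(y)=W_-(-1+\ell y)\,,\qquad r(y)=\frac{\rho(-1+\ell y)}{\rho(-1)}\,.
\]
We extend $Y$ by zero to a function in $H^1(\R_+)$.

\emph{Step 1: Proof of \eqref{eq:decay}, for all $\mu\leq\Upsilon_0h$.}

Since $\ell\leq h\leq\rho$ and $\rho$ is Lipschitz, we have $\rho(-1)\leq(1+Cy)\,\rho(-1+\ell y)$, that is, $1/r\leq1+Cy$. Let
\[
E(y)=\int_y^{2/\ell}\big(|Y'|^2+r|Y|^2\big)\,.
\]
Lemma~\ref{lem:energy}, with $v=W_-$ and $x_0=-1+\ell y$, gives
\[
E\leq C|YY'|\leq Cr^{-1/2}\big(|Y'|^2+r|Y|^2\big)\leq-C(1+y)^{1/2}E'\,.
\]
The first of these inequalities also shows that $E(0)\leq C$. Hence $E(y)\leq Ce^{-\kappa\sqrt y}$. By Sobolev's inequality on $(y,y+1)$,
\[
|Y(y)|^2\leq C(1+y)E(y)\leq C(1+y)^{-6}\,.
\]

\emph{Step 2: Proof of \eqref{eq:mass}.}

With $a=\alpha\ell$, the claim is that $(1+a)\,|\int_0^\infty e^{-ay}Y\,dy|\geq\kappa$. If no $\Upsilon$, $h_0$ and $\kappa$ work, there is a sequence of parameters with $h_n\to0$, $\mu_n\leq h_n/n$ and
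\begin{equation}\label{eq:contra}
(1+a_n)\int_0^\infty e^{-a_ny}\,Y_n\,dy\to0\,.
\end{equation}
On $[0,2/\ell_n]$, Taylor's formula gives $Y_n''=i\big(k_ny-\gamma_n+O(h_ny^2)\big)Y_n$, where
\[
k_n=\frac{U'(-1)\,\ell_n}{\rho_n(-1)}\,,\qquad\gamma_n=\frac{c_n-U(-1)}{\rho_n(-1)}\,.
\]
Both sequences are bounded, $k_n$ is real, and $\Im\gamma_n\geq-1/n$. Passing to a subsequence, we may assume that $k_n\to k$, $\gamma_n\to\gamma$, $a_n\to a\in[0,\infty]$, and that the unit vectors $(Y_n(0),Y_n'(0))$ converge.

Then $Y_n$ converges locally uniformly to a solution $Y_\infty\not\equiv0$ of $Y''=i(ky-\gamma)Y$. By Step 1, $Y_\infty$ tends to zero at infinity, and the convergence holds in $L^1(\R_+)\cap L^\infty(\R_+)$. Since
\[
(1+a_n)\int_0^\infty e^{-a_ny}|Y_n-Y_\infty|\,dy\leq\|Y_n-Y_\infty\|_1+\|Y_n-Y_\infty\|_\infty\,,
\]
we may replace $Y_n$ by $Y_\infty$ in \eqref{eq:contra}. We obtain $\int_0^\infty e^{-ay}Y_\infty\,dy=0$ if $a<\infty$, and $Y_\infty(0)=0$ if $a=\infty$. Both contradict Corollary~\ref{cor:half}.
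\end{proof}

\section{Estimates for the Orr-Sommerfeld equation}\label{sec:4}

From now on $\Upsilon$ is given by Lemma~\ref{lem:layer}, $\mu\leq\Upsilon h$, and $h$ is small in terms of $U$ alone. Let $\phi\in H^4(-1,1)\cap H^2_0(-1,1)$ and $f=\B^\D_{\lambda,\alpha,\beta}\,\phi$. The vorticity $w=\phi''-\alpha^2\phi$ satisfies
\begin{equation}\label{eq:w}
Lw=F\,,\qquad F:=h^3f+iU''\phi\,.
\end{equation}
Let $v$ be the solution of $Lv=F$, $v(\pm1)=0$. We estimate the pairings of $w-v$ and of $v$ with $\bar\phi$ in turn.

\subsection{The contribution of the walls}

\begin{lemma}\label{lem:wall}
We have
\[
\Big|\int_{-1}^1(w-v)\,\bar\phi\,dx\Big|\leq Ch^{1/2}\,\|v\|_1\,\|\phi\|_{(\alpha)}\,.
\]
\end{lemma}

\begin{proof}
Since $L(w-v)=0$, we can write $w-v=A_-W_-+A_+W_+$.

\emph{Step 1: $d_-|A_-|+d_+|A_+|\leq C\|v\|_1$.}

Let $\zeta_\pm$ solve $\zeta_\pm''=\alpha^2\zeta_\pm$ with $\zeta_\pm(\pm1)=1$ and $\zeta_\pm(\mp1)=0$. These functions are monotone and convex, and
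\[
0\leq\zeta_\pm\leq\frac{1\pm x}{2}\,,\qquad e^{-\alpha(1\mp x)}=\zeta_\pm+e^{-2\alpha}\zeta_\mp\,.
\]
In particular $\alpha\int\zeta_\pm\leq1$. Let $g(x)=(1+(1+x)/\ell_-)^{-3}$. Then $\int g\zeta_+\leq C\ell_-^2$. As $g$ decreases and $\zeta_+$ increases, Chebyshev's integral inequality also gives
\[
\alpha\int g\zeta_+\leq\frac\alpha2\int g\int\zeta_+\leq C\ell_-\,.
\]
Thus $\int g\zeta_+\leq Chd_-$. By \eqref{eq:decay}, \eqref{eq:mass} and the same argument at the other wall,
\[
\Big|\int W_\pm\zeta_\mp\Big|\leq Chd_\pm\,,\qquad\Big|\int W_\pm\zeta_\pm\Big|\geq(\kappa-Ch)\,d_\pm\,.
\]
Because $\phi\in H^2_0$, we have $\int w\zeta_\pm=0$. Consequently
\[
(\kappa-Ch)\,d_\pm|A_\pm|\leq\|v\|_1+Ch\,d_\mp|A_\mp|\,.
\]
Adding the two inequalities proves the claim for small $h$.

\emph{Step 2: Conclusion.}

The bound $|\phi(x)|\leq(1+x)^{1/2}\|\phi'\|_2$ gives $\int g|\phi|\leq C\ell_-^{3/2}\|\phi'\|_2$. The Cauchy-Schwarz inequality gives $\int g|\phi|\leq C\ell_-^{1/2}\|\phi\|_2$. Combining them, and arguing likewise at $x=1$, we get
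\[
\int|W_\pm|\,|\phi|\leq Ch^{1/2}\,d_\pm\,\|\phi\|_{(\alpha)}\,.
\]
The lemma now follows from Step 1.
\end{proof}

\subsection{The multiplier}

Let $J=|U'(x_\nu)|$ and define
\begin{equation}\label{eq:chi}
\chi(x)=\int_0^\infty e^{-i(U(x)-c)t-J^2h^3t^3/3}\,dt\,.
\end{equation}
Put $\mu_+=\max(\mu,0)\leq h$ and $c_+=c+i\mu_+$, so that $\Im c_+\geq0$.

\begin{lemma}\label{lem:chi}
We have $|\chi|\leq C/\rho$, and
\begin{align}
\Big|\int_{-1}^1(v-\chi F)\,\bar\phi\,dx\Big|&\leq C\big(h\|v\|_2+h^2\|v'\|_2\big)\|\phi'\|_2\,,\label{eq:chi1}\\
\Big|\,i\int_{-1}^1\chi\,U''|\phi|^2dx-G_\phi(c_+)\Big|&\leq Ch^{1/2}\|\phi'\|_2^2\,.\label{eq:chi2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Proof of the pointwise bound and of \eqref{eq:chi1}.}

Write $\chi=h^{-1}S(z)$, where
\[
z=\frac{U-c}{h}\,,\qquad S(z)=\int_0^\infty e^{-izt-J^2t^3/3}\,dt\,.
\]
Here $\Im z=\mu/h\leq1$ and $m\leq J\leq\|U'\|_\infty$. So $S$, $S'$ and $S''$ are bounded, and one integration by parts in $t$ gives
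\[
|S|+|S'|+|S''|\leq\frac{C}{1+|z|}\,,\qquad -J^2S''+izS=1\,.
\]
It follows that
\[
L\chi=1+\big(J^2-(U')^2\big)S''-hU''S'\,.
\]
By \eqref{eq:xnu}, $|J^2-(U')^2|\leq C|x-x_\nu|\leq Ch|z|$. Hence
\[
|\chi|\leq C\rho^{-1}\leq Ch^{-1}\,,\qquad|\chi'|\leq Ch^{-2}\,,\qquad|L\chi-1|\leq Ch\,.
\]
Now $vL\chi-\chi Lv=h^3(\chi v'-\chi'v)'$ and $\phi(\pm1)=0$. Therefore
\[
\int(v-\chi F)\,\bar\phi=\int(1-L\chi)\,v\,\bar\phi-h^3\int(\chi v'-\chi'v)\,\bar\phi'\,,
\]
and \eqref{eq:chi1} follows by Poincar\'e's inequality.

\emph{Step 2: Proof of \eqref{eq:chi2}.}

By \eqref{eq:chi}, \eqref{eq:G} and Fubini's theorem, the difference in \eqref{eq:chi2} equals
\[
i\int_0^\infty e^{ic_+t}\big(e^{\mu_+t-J^2h^3t^3/3}-1\big)\widehat\Psi_\phi(t)\,dt\,.
\]
The factor in parentheses has modulus at most $C\min(ht,1)$. The integral is thus bounded by
\[
C\,\|\min(h,1/t)\|_{L^2(\R_+)}\,\|t\,\widehat\Psi_\phi\|_2\leq Ch^{1/2}\|\Psi_\phi'\|_2\leq Ch^{1/2}\|\phi'\|_2^2\,.\qedhere
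\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:5}

We keep the notation of Section~\ref{sec:4}. Since $\|\phi\|_{(\alpha)}^2=-\int w\bar\phi$, the definition of $F$ in \eqref{eq:w} gives the identity
\begin{align*}
\|\phi\|_{(\alpha)}^2+G_\phi(c_+)={}&-h^3\int\chi f\bar\phi-\int(w-v)\,\bar\phi-\int(v-\chi F)\,\bar\phi\\
&-\Big(i\int\chi\,U''|\phi|^2-G_\phi(c_+)\Big)\,.
\end{align*}
By Proposition~\ref{prop:ray}, the left side has modulus at least $\kappa\|\phi\|_{(\alpha)}^2$. For the first term on the right we use $\|\chi\|_2\leq Ch^{-1/2}$, which follows from \eqref{eq:rho}, and $\|\phi\|_\infty\leq\|\phi'\|_2$. The other three terms are bounded in Lemmas~\ref{lem:wall} and~\ref{lem:chi}. We arrive at
\begin{equation}\label{eq:final}
\kappa\|\phi\|_{(\alpha)}\leq C\Big(h^{5/2}\|f\|_2+h^{1/2}\|v\|_1+h\|v\|_2+h^2\|v'\|_2+h^{1/2}\|\phi'\|_2\Big)\,.
\end{equation}
By \eqref{eq:rho} and $\rho\geq h$,
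\[
\|\rho^{-1/2}F\|_2\leq h^{5/2}\|f\|_2+C|\log h|^{1/2}\|\phi'\|_2\,.
\]
Inserting this in \eqref{eq:dir}, and the result in \eqref{eq:final}, we obtain
\[
\kappa\|\phi\|_{(\alpha)}\leq Ch^{5/2}\|f\|_2+Ch^{1/2}|\log h|\,\|\phi\|_{(\alpha)}\,.
\]
For small $h$ the last term is absorbed, uniformly in $\alpha\geq0$ and $\Re\lambda\leq\Upsilon h$. As $h^{5/2}=\beta^{-5/6}$, Poincar\'e's inequality yields
\[
(1+\alpha)\|\phi\|_2+\|\phi'\|_2\leq C\beta^{-5/6}\,\|\B^\D_{\lambda,\alpha,\beta}\,\phi\|_2\,.
\]
In particular $\B^\D_{\lambda,\alpha,\beta}$ is injective. It is a compact perturbation of the isomorphism $-d^4/dx^4:H^4\cap H^2_0\to L^2$, and is therefore bijective. The last inequality then gives \eqref{eq:main}.\qed

\end{document}
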